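\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand\C{{\mathbb{C}}}
\newcommand\F{{\mathbb{F}}}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Alt}{Alt}

\title{A short proof of the double subgroup reduction\\ for generalized DFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Hsu and Umans, which reduces the
generalized Discrete Fourier Transform (DFT) over a finite group $G$ to DFTs
over two subgroups $H$ and $K$. Most of their proof goes into constructing a
lifting map and estimating its cost. We observe that this map commutes with an
action of $H\times K$, so that Schur's lemma and a dimension count bound its
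cost without any formula for it.

The same observation removes the overhead caused by $H\cap K$. Umans did this
for normal intersections, using Clifford theory; here one matrix identity
handles every intersection. A single induction then gives all of the exponent
bounds of Hsu and Umans, and also Umans's bound of
$O(|G|^{\omega/2+\epsilon})$ operations for all finite groups, where $\omega$
is the exponent of matrix multiplication.
\end{abstract}

\section{Introduction}

Fix a finite group $G$ and a set $\irr(G)$ containing one matrix
representation from each irreducible class. The generalized DFT is the algebra
isomorphism
\[
F_G:\ \C[G]\longrightarrow M_G=\bigoplus_{\rho\in\irr(G)}\C^{d_\rho\times d_\rho},
\qquad
F_G(c)=\Big(\sum_{g\in G}c_g\,\rho(g)\Big)_{\rho\in\irr(G)},
\]
where $d_\rho$ is the dimension of $\rho$. The problem is to find small
arithmetic circuits for $F_G$, in whatever bases the representations are
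given.

The main theorem of Hsu and Umans \cite[Theorem 12]{HU} is their \emph{double
subgroup reduction}. For any subgroups $H$ and $K$, it computes $F_G$ in about
$|G|\ln|G|/|HK|$ rounds. Each round uses $|H|$ DFTs over $K$, $|K|$ DFTs over
$H$, and $O(|G|^{\omega/2+\epsilon}+(|H||K|)^{\omega/2+\epsilon})$ further
operations. From it they obtain exponent $\omega/2$ for solvable groups,
groups of Lie type and simple groups, and an exponent for arbitrary groups
that equals $\sqrt2$ when $\omega=2$. This paper simplifies both the reduction
and the route to its consequences:
\begin{itemize}
\item Section \ref{sec:double} proves the double subgroup reduction at full
strength (Theorem \ref{thm:main}), using only textbook representation theory.
This proof does not depend on the later sections.
\item Section \ref{sec:intersection} strengthens the reduction so that a large
intersection $H\cap K$ causes no loss (Theorem \ref{thm:intersection}). The
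intersection need not be normal.
\item Section \ref{sec:exponent} deduces exponent $\omega/2$ for every finite
group (Theorem \ref{thm:all}), a theorem of Umans \cite{Umans} that contains
all the exponent bounds of \cite{HU}. The only fast DFT taken as known is the
one for cyclic groups.
\end{itemize}

\paragraph{The main idea.}
Let $H$ multiply on the left and $K$ on the right. The DFTs over $H$ and $K$
put the input into coordinates in which this action of $H\times K$ is block
diagonal, and a cheap change of basis does the same for the output. By Schur's
lemma, \emph{every} equivariant map between two such spaces consists of one
matrix product for each irreducible representation. The input space is
generated by a single vector, and this forces the inner dimension of each
product to be at most the square root of the dimension of the space. That fact
alone gives exponent $\omega/2$. We never need to know which matrices occur,
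or how often a representation of $H$ or $K$ appears in one of $G$.

\subsection{Past and related work}

Reduction to one subgroup goes back to Beth \cite{Beth} and Clausen
\cite{Clausen}; see \cite[Chapter 13]{BCS}. Maslen and Rockmore \cite{MR}
organized DFTs by the double cosets of two subgroups. The closest works are
\cite{HU} and its sequel \cite{Umans}, and Figure \ref{fig:compare} lists the
parts of their proofs that are no longer needed.

Several ideas come from those two papers. The circuit in Section
\ref{sec:double} is essentially that of Hsu and Umans, including the
row-column transform and the covering by translates; what changes is the
proof. Lemma \ref{lem:pair} is a variant of their structural theorem, and we
reprove it by their method. Inverse DFTs over the intersection, and the plan
of the final recursion, are due to Umans. We have not seen Theorem
\ref{thm:intersection} for non-normal intersections elsewhere.

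Factoring an equivariant matrix by Schur's lemma is also an established
technique. It is the basis of the symmetry-based factorizations of Egner and
P\"uschel \cite{EP}, which build on work of Minkwitz. For quantum Fourier
transforms, Bruinsma et al.\ \cite{BPSGO} reduce to intersections of conjugate
subgroups and finish with a map on multiplicity spaces. What we add is the
uniform cost bound of Lemma \ref{lem:schur} and its application to
$H\times K$. A recent preprint \cite{QL} announces quasi-linear transforms for
solvable groups and $\SL_2(\F_q)$; we make no use of it.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|p{0.2\textwidth}|p{0.5\textwidth}|p{0.19\textwidth}|}
\hline
Step & Earlier proof & Here\\
\hline
Lifting to $G$ &
A Kronecker product identity, batching, an explicit lifting map, and a sum of
branching multiplicities over $\irr(H)\times\irr(K)\times\irr(G)$
\cite[statements 7--10]{HU} &
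Lemmas \ref{lem:schur} and \ref{lem:target}\\
\hline
Large $H\cap K$ &
For normal $H\cap K$ only: Clifford theory, and labelings that pack
rectangular blocks into square ones \cite{Umans} &
Identity (\ref{eq:key}) and Lemma \ref{lem:target}\\
\hline
Special cases in the recursion &
Baum's supersolvable DFT and Hall subgroups \cite{HU}; the Clausen--Baum
algorithm for prime index \cite{Umans} &
The cyclic FFT\\
\hline
\end{tabular}
\end{center}
\caption{Ingredients of the earlier proofs and their replacements.}
\label{fig:compare}
\end{figure}

\subsection{Notation and preliminaries}

Fix $\epsilon>0$ and put
\[\alpha=\omega/2+\epsilon>1.\]
Constants hidden by $O(\cdot)$ may depend on $\epsilon$, but never on the
groups or the bases. Our circuits are non-uniform and linear: an operation is
an addition or a multiplication by a constant, and rearranging coordinates is
free. Since $\omega$ can be defined by bilinear algorithms
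\cite[Chapter 15]{BCS}, multiplying an $m\times m$ matrix by a constant one
costs $O(m^{2\alpha})$ operations. As
$\sum_\rho d_\rho^{2\alpha}\le(\sum_\rho d_\rho^2)^\alpha=|G|^\alpha$, it
follows that
\begin{equation}
\label{eq:const}
\text{multiplication by a fixed element of $M_G$, on either side, costs $O(|G|^\alpha)$.}
\end{equation}

Representations are extended linearly to the group algebra, and $\C[HK]$
denotes the span of the set $HK$ in $\C[G]$. A module over a group $\Gamma$ is
\emph{cyclic} if it is spanned by the orbit of one vector. It is then a
quotient of $\C[\Gamma]$, so each irreducible $\pi$ occurs in it at most
$d_\pi$ times. We work over $\C$, but the two reductions and their proofs are
unchanged over any field that splits all subgroups of $G$ and whose
characteristic does not divide $|G|$.

\section{The double subgroup reduction}
\label{sec:double}

We begin with a bound that holds for every finite group $\Gamma$.

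\begin{definition}
A $\Gamma$-module with chosen coordinates is in \emph{block form} if the
coordinates can be divided into blocks, on each of which $\Gamma$ acts by a
member of $\irr(\Gamma)$.
\end{definition}

\begin{lemma}
\label{lem:schur}
Let $V$ and $V'$ be $\Gamma$-modules in block form, of dimension at most $n$,
with $V$ cyclic. Every equivariant linear map $V\to V'$ can be computed in
$O(n^\alpha)$ operations.
\end{lemma}
\begin{proof}
Let $\pi\in\irr(\Gamma)$ have dimension $d$, and occur $m\ge1$ times in $V$
and $m'$ times in $V'$. Use the input blocks of type $\pi$ as the columns of a
$d\times m$ matrix $X$. By Schur's lemma, the output blocks of type $\pi$ are
the columns of $XR$ for a constant $m\times m'$ matrix $R$, and output blocks
of types absent from $V$ are zero.

Because $V$ is cyclic, $m\le d$, and so $m^2\le dm\le n$. Cutting $X$ and $R$
into $m\times m$ pieces, padded with zeros, we compute $XR$ at a cost of at
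most a constant times
\[
\lceil d/m\rceil\,\lceil m'/m\rceil\, m^{2\alpha}
\ \le\ 2(dm+dm')\,m^{2\alpha-2}
\ \le\ 2(dm+dm')\,n^{\alpha-1}.
\]
The sum of $dm+dm'$ over all $\pi$ is at most $\dim V+\dim V'\le 2n$.
\end{proof}

From now on $H$ and $K$ are subgroups of $G$, and $\Gamma=H\times K$. This
group acts on $\C[G]$ by $(h,k)c=hck^{-1}$, and hence on $M_G$ through $F_G$.
The irreducibles of a direct product are the tensor products of irreducibles
of the factors \cite[Theorem 10]{Serre}. We may therefore let $\irr(\Gamma)$
consist of the actions
\[
Z\longmapsto\sigma(h)\,Z\,\tau(k)^{-1}
\qquad(\sigma\in\irr(H),\ \tau\in\irr(K))
\]
on $d_\sigma\times d_\tau$ matrices. If $D$ and $E$ are block-diagonal sums of
members of $\irr(H)$ and of $\irr(K)$ respectively, then the action
\begin{equation}
\label{eq:block}
Y\longmapsto D(h)\,Y\,E(k)^{-1}
\end{equation}
is in block form: cut the rows of $Y$ according to $D$, and its columns
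according to $E$.

\begin{lemma}
\label{lem:target}
If $V$ is a cyclic $\Gamma$-module in block form, then every equivariant
linear map $V\to M_G$ can be computed in $O((\dim V)^\alpha+|G|^\alpha)$
operations.
\end{lemma}
\begin{proof}
By Maschke's theorem there are invertible $P,Q\in M_G$ such that each
$P_\rho^{-1}(\rho|_H)P_\rho$ is a block-diagonal sum of members of $\irr(H)$,
and likewise each $Q_\rho^{-1}(\rho|_K)Q_\rho$ for $K$. Give $X\in M_G$ the
coordinates $Y=P^{-1}XQ$. The action on each $Y_\rho$ has the form
(\ref{eq:block}), so Lemma \ref{lem:schur} computes the output in these
coordinates. Recover $X=PYQ^{-1}$ by (\ref{eq:const}).
\end{proof}

We can now prove the theorem of Hsu and Umans.

\begin{theorem}[main]
\label{thm:main}
For any subgroups $H,K$ of a finite group $G$ and any $\epsilon>0$, the
$G$-DFT can be computed in $r=O(|G|\ln|G|/|HK|)$ rounds, each consisting of
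$|H|$ DFTs over $K$, $|K|$ DFTs over $H$, and
\[
O\big(|G|^{\omega/2+\epsilon}+(|H||K|)^{\omega/2+\epsilon}\big)
\]
other operations. One round is enough when $G=HK$.
\end{theorem}
\begin{proof}
First let $c\in\C[HK]$. Choose one factorization $g=hk$ for each $g\in HK$,
and put $c_g$ in position $(h,k)$ of an otherwise zero $|H|\times|K|$ array.
A $K$-DFT on each row, followed by an $H$-DFT on each column, produces
\[
v=\sum_{g=hk\in HK}c_g\,F_H(h)\otimes F_K(k)\ \in\ V=M_H\otimes M_K .
\]
Let $(h,k)$ act on $V$ by $X\otimes Y\mapsto F_H(h)X\otimes YF_K(k)^{-1}$.
This module is generated by $I\otimes I$. It is in block form, with one block
for each choice of a column in a component of $M_H$ and a row in a component
of $M_K$. The linear map $V\to M_G$ given by
\[
F_H(a)\otimes F_K(b)\longmapsto F_G(ab)\qquad(a\in\C[H],\ b\in\C[K])
\]
is equivariant and sends $v$ to $F_G(c)$. By Lemma \ref{lem:target} it costs
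$O((|H||K|)^\alpha+|G|^\alpha)$. This is one round, and it settles the case
$G=HK$.

If translates $HKx_1,\dots,HKx_r$ cover $G$, then any $c\in\C[G]$ splits,
without arithmetic, as $\sum_i c_ix_i$ with $c_i\in\C[HK]$. Then
\begin{equation}
\label{eq:translate}
F_G(c)=\sum_{i=1}^r F_G(c_i)\,F_G(x_i),
\end{equation}
which by (\ref{eq:const}) adds $O(|G|^\alpha)$ operations to each round. Such
a cover exists for $r=\lceil |G|\ln|G|/|HK|\rceil$, because $r$ independent
random translates miss $|G|(1-|HK|/|G|)^r<1$ elements on average.
\end{proof}

\section{The reduction for subgroups with large intersection}
\label{sec:intersection}

The array above has $|H||K|$ entries, although $c$ has only $|HK|$
coefficients. Lemma \ref{lem:target} applies to any cyclic module, so to avoid
this waste it is enough to put $\C[HK]$ itself into block form.

\begin{theorem}
\label{thm:intersection}
Let $H,K$ be subgroups of a finite group $G$, and put $L=H\cap K$, $s=[H:L]$
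and $t=[K:L]$. If $r$ right translates of $HK$ cover $G$, then the $G$-DFT can
be computed in $r$ rounds, each consisting of $s$ DFTs over $K$, $t$ DFTs over
$H$, $st$ inverse DFTs over $L$, and $O(|G|^\alpha)$ other operations.
\end{theorem}
\begin{proof}
By (\ref{eq:translate}) it suffices to transform $c\in\C[HK]$ in one round.
Note that $s|K|=t|H|=st|L|=|HK|\le|G|$. We may assume that the members of
$\irr(H)$ and $\irr(K)$ restrict to block-diagonal sums of members of
$\irr(L)$. Indeed, by (\ref{eq:const}), converting the outputs of the $s+t$
DFTs to such bases costs $O(s|K|^\alpha+t|H|^\alpha)\le O(|G|^\alpha)$.

\emph{The block form.}
For $a\in\C[H]$, cut each matrix $\sigma(a)$, $\sigma\in\irr(H)$, into
vertical strips, one for each diagonal block of $\sigma|_L$. For
$\lambda\in\irr(L)$, stack all strips of type $\lambda$, from all $\sigma$,
into a matrix $A_\lambda(a)$ with $d_\lambda$ columns. For $b\in\C[K]$, cut
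the matrices $\tau(b)$ into horizontal strips in the same way, and set those
of type $\lambda$ side by side to form $B_\lambda(b)$. Thus
$(A_\lambda(a))_\lambda$ and $(B_\lambda(b))_\lambda$ are rearrangements of
$F_H(a)$ and $F_K(b)$. For $h\in H$, $k\in K$ and $u\in\C[L]$ we have
\begin{equation}
\label{eq:strips}
A_\lambda(hau)=D_\lambda(h)\,A_\lambda(a)\,\lambda(u),\qquad
B_\lambda(ubk)=\lambda(u)\,B_\lambda(b)\,E_\lambda(k),
\end{equation}
where $D_\lambda$ and $E_\lambda$ are block diagonal, with one block $\sigma$
or $\tau$ for each strip. The rows of $A_\lambda$ are the copies of $\lambda$
in the right $L$-module $\C[H]\cong\C[L]^s$, so there are $sd_\lambda$ of
them. Likewise $B_\lambda$ has $td_\lambda$ columns.

Define a linear map
\[
\Psi:\ \C[HK]\longrightarrow V=\bigoplus_{\lambda\in\irr(L)}\C^{sd_\lambda\times td_\lambda},
\qquad \Psi(hk)_\lambda=A_\lambda(h)B_\lambda(k).
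\]
It is well defined by (\ref{eq:strips}), since the other factorizations of
$hk$ are $(hl)(l^{-1}k)$ with $l\in L$. By linearity
$\Psi(ab)_\lambda=A_\lambda(a)B_\lambda(b)$. The tuples $(A_\lambda(a))$ and
$(B_\lambda(b))$ can be prescribed arbitrarily, so these products span $V$. As
$\dim V=st|L|=|HK|$, the map $\Psi$ is bijective. By (\ref{eq:strips}) it
carries the action of $\Gamma$ to one of the form (\ref{eq:block}) on each
summand. Hence $V$ is in block form, and it is generated by $\Psi(1)$. Lemma
\ref{lem:target}, applied to $F_G\Psi^{-1}$, takes $\Psi(c)$ to $F_G(c)$ in
$O(|G|^\alpha)$ operations.

\emph{Computing $\Psi(c)$.}
Let $h_1,\dots,h_s$ represent the left cosets of $L$ in $H$. The sets $h_iK$
partition $HK$, so $c=\sum_i h_ib_i$ with $b_i\in\C[K]$.
\begin{enumerate}
\item Compute all $B_\lambda(b_i)$ by $s$ DFTs over $K$.
\item Cut each $B_\lambda(b_i)$ into $t$ square pieces. For fixed $i$ and $j$,
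the $j$th pieces, as $\lambda$ varies, form an element of $M_L$. So $st$
inverse DFTs over $L$ give $u_{ij}\in\C[L]$ with
\[
B_\lambda(b_i)=\big(\lambda(u_{i1})\mid\cdots\mid\lambda(u_{it})\big)
\quad\text{for all }\lambda.
\]
\item Form $a_j=\sum_i h_iu_{ij}\in\C[H]$, which is free because the terms
have disjoint supports. Compute all $A_\lambda(a_j)$ by $t$ DFTs over $H$.
\end{enumerate}
Since $A_\lambda(h_i)\lambda(u_{ij})=A_\lambda(h_iu_{ij})$, we have computed
\begin{equation}
\label{eq:key}
\big(A_\lambda(a_1)\mid\cdots\mid A_\lambda(a_t)\big)
=\sum_{i=1}^s A_\lambda(h_i)B_\lambda(b_i)=\Psi(c)_\lambda
\end{equation}
for every $\lambda$.
\end{proof}

\section{Exponent $\omega/2$ for all finite groups}
\label{sec:exponent}

Write $n=|G|$, and let $f(G)$ be $1/n$ times the least number of operations
needed for the $G$-DFT, for the worst choice of bases. The direct algorithm
gives $f(G)\le 2n$. We use two classical facts.
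\begin{itemize}
\item If $G$ is cyclic, then $f(G)=O(\log n)$ \cite{Bluestein}.
\item An inverse DFT over $L$ costs $O(|L|(f(L)+1))$ operations
\cite[Corollary 13.40]{BCS}. Indeed, by Fourier inversion, $F_L^{-1}$ is the
transpose of $F_L$ up to permuting and scaling coordinates, and a linear
circuit is transposed by reversing its edges.
\end{itemize}

Theorem \ref{thm:intersection} now yields two recurrences. Taking $K=\{1\}$
and covering $G$ by the right cosets of $H$ gives the single subgroup
reduction,
\begin{equation}
\label{eq:one}
f(G)\le f(H)+O\big([G:H]\,n^{\alpha-1}\big).
\end{equation}
Taking any $H,K$, with the random cover from Theorem \ref{thm:main}, gives for
$n>1$
\begin{equation}
\label{eq:two}
f(G)\le O\Big(\frac{n\log n}{|HK|}\Big)\cdot
\big(f(H)+f(K)+f(H\cap K)+n^{\alpha-1}\big).
\end{equation}

To find suitable subgroups we use, as \cite{HU} and \cite{Umans} do, the
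classification of finite simple groups: with finitely many exceptions, a
nonabelian finite simple group $S$ is alternating or of Lie type. In the
second case $S$ has a split $(B,N)$-pair of some rank $\ell$. It is the union
of $|W|$ double cosets of the proper subgroup $B$, where the Weyl group $W$
satisfies $\log|W|=O(\ell\log 2\ell)$, while $\log|S|=\Omega(\ell^2)$
\cite{Carter}. In particular $|W|=|S|^{o(1)}$.

\begin{lemma}
\label{lem:pair}
For each $\delta>0$ there is a constant $c_\delta$ such that every non-cyclic
finite group $G$ has proper subgroups $H,K$ with
$|G|/|HK|\le c_\delta|G|^\delta$.
\end{lemma}
\begin{proof}
Let $S=G/G_0$ be a simple quotient. If $S$ has prime order, take $H=G_0$ and
$K=\langle g\rangle$ for some $g\notin G_0$. Then $HK=G$, and $K$ is proper
because $G$ is not cyclic.

Otherwise it suffices to find the subgroups in $S$, since passing to preimages
preserves the ratio. For the finitely many exceptions take $H=K=\{1\}$. For
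$S=\Alt(m)$ take $H=K=\Alt(m-1)$, with ratio $m=|S|^{o(1)}$. For $S$ of Lie
type choose a largest double coset $BxB$, and take $H=x^{-1}Bx$ and $K=B$.
Then $|HK|=|BxB|$, so the ratio is at most $|W|=|S|^{o(1)}$.
\end{proof}

\begin{theorem}[Umans]
\label{thm:all}
For every $\epsilon>0$, the DFT over any finite group $G$, in any bases, can
be computed in $O(|G|^{\omega/2+\epsilon})$ operations.
\end{theorem}
\begin{proof}
Put $\beta=\alpha-1+\epsilon>0$ and $\delta=\frac12\epsilon\min\{\beta,1\}$.
We show by induction on $n$ that $f(G)\le Cn^\beta$, for a constant $C\ge1$
depending only on $\epsilon$. This gives $Cn^{\omega/2+2\epsilon}$ operations,
which suffices as $\epsilon$ is arbitrary. Cyclic groups satisfy the claim
when $C$ is large, so suppose that $G$ is not cyclic.

If some proper subgroup has index at most $n^\epsilon$, then (\ref{eq:one})
gives $f(G)\le C(n/2)^\beta+O(n^\beta)$. This is at most $Cn^\beta$ once
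$C(1-2^{-\beta})$ exceeds the hidden constant.

Otherwise every proper subgroup has order less than $n^{1-\epsilon}$. Applying
(\ref{eq:two}) to the subgroups of Lemma \ref{lem:pair}, we get
\[
f(G)\ \le\ O(n^\delta\log n)\,\big(3Cn^{\beta-\epsilon\beta}+n^{\beta-\epsilon}\big)
\ \le\ Cn^\beta\cdot O(n^{-\delta}\log n).
\]
The hidden constant does not involve $C$, so the last factor is at most $1$
for $n\ge n_0$, where $n_0$ depends only on $\epsilon$. Taking $C\ge2n_0$
covers the groups of order less than $n_0$.
\end{proof}

The bounds of \cite{HU} for solvable groups and for groups with a split
$(B,N)$-pair do not need the classification here either. If $G$ is solvable,
the induction meets only solvable groups, and uses only the prime order case
of Lemma \ref{lem:pair}. If $G$ has a split $(B,N)$-pair, then $B$ is an
extension of a $p$-group by an abelian group, and so is solvable. One
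application of (\ref{eq:two}), with $H=x^{-1}Bx$ and $K=B$ as above, then
gives $O(|W|\,|G|^{\omega/2+\epsilon})$ operations for every $\epsilon>0$.

\section{Conclusions}

Both reductions rest on one estimate, Lemma \ref{lem:schur}, and neither uses
any structural property of the groups involved. The classification enters
only through Lemma \ref{lem:pair}. Hsu and Umans asked whether such a pair of
subgroups can be found without it, and our argument does not answer this. By
Theorem \ref{thm:intersection}, a positive answer would remove the
classification from Theorem \ref{thm:all}, even if it gave no information
about $H\cap K$.

The dependence on $\omega$ comes from the changes of basis and from the
constant matrices $R$ in Lemma \ref{lem:schur}, which we treated as arbitrary.
For which groups can the bases be chosen so that all of these matrices can be
applied in nearly linear time?

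\end{document}
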